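# Clean composition of Lagrangian correspondences and filtered $A_\infty$ functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya proved that a transversal composition of unobstructed immersed Lagrangian correspondences is unobstructed, and that it represents the quilted Floer module. We replace transversality by cleanness. The fibre product is then a bundle over an immersed Lagrangian $N$. We show that the homology of its fibres carries a Maurer–Cartan element, and that the resulting finite twisted complex on $N$ represents the quilted Floer module over the Novikov ring. We construct the correspondence and composition bi-functors in this generality and prove that they are compatible. Twisted complexes cannot be avoided: every closed connected embedded relatively spin Lagrangian, obstructed or not, is a clean composite of two unobstructed ones.

## 1. Introduction

Our aim is to extend the main results of Fukaya [Fu] to Lagrangian correspondences which compose cleanly but not transversally.

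All symplectic manifolds and Lagrangians are closed. A *clean collection* is a finite set of oriented, relatively spin, immersed Lagrangians whose intersections and self-intersections are clean. Background data are as in [Fu, Situation 5.24]. We write $\tilde L$ for the source of an immersion $L$, $\Lambda_0$ for the Novikov ring over $\mathbb R$, and $\Lambda_+$ for its maximal ideal.

Let $L_1\subset X_1$ and $L_{12}\subset -X_1\times X_2$ have bounding cochains $b_1$ and $b_{12}$. Suppose that $Z=\tilde L_1\times_{X_1}\tilde L_{12}$ is transversal and that $Z\to X_2$ is self-clean. The key result of [Fu, Theorems 1.5 and 7.3] is that $Z$ then has a bounding cochain, with which it represents the module $CF((L_1,b_1),(L_{12},b_{12});\,\cdot\,)$.

Transversality fails in basic examples. When an invariant Lagrangian is reduced by a free Hamiltonian action, $Z$ is a principal bundle over the reduced Lagrangian. The classical condition for composing canonical relations [GS] includes this case.

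**Definition 1.1.** We say that $L_1$ and $L_{12}$ are *cleanly composable* if $Z$ is a submanifold of $\tilde L_1\times\tilde L_{12}$ whose tangent spaces are the fibre products of the tangent spaces. Then $Z\to X_2$ factors into a fibre bundle $\pi:Z\to\tilde N$ with connected fibres $F$ and a Lagrangian immersion $\tilde N\to X_2$ (Lemma 3.1). We call $N$ the *composite*.

A triple $(\mathbb L_1,\mathbb L_{12};\mathbb L_2)$ of clean collections is *admissible* if every pair in $\mathbb L_1\times\mathbb L_{12}$ is cleanly composable and its composite, with some orientation and relative spin structure, belongs to $\mathbb L_2$. The same terms apply to $L_{12},L_{23}$ and to $(\mathbb L_{12},\mathbb L_{23};\mathbb L_{13})$.

Transversality is the case where $F$ is a point. Let $\mathscr F(\mathbb L)$ be the curved Fukaya category whose objects are elements of $\mathbb L$ with a flat real vector bundle. Let $\Theta$ be the orientation line of Floer theory on $Z$.

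**Theorem 1.2.** *Let $(\mathbb L_1,\mathbb L_{12};\mathbb L_2)$ be admissible, and let $L_1\in\mathbb L_1$ and $L_{12}\in\mathbb L_{12}$ have bounding cochains $b_1,b_{12}$ and composite $N$. Let $V$ be the graded flat bundle on $\tilde N$ with fibre $H^*(F;\Theta)$. Then $(N,V^\vee)$ has a Maurer–Cartan element $\delta+b$ with the following properties.*

1. *The term $\delta$ is nilpotent, has energy zero, and is constructed from $\pi$ and $\Theta$ without holomorphic curves. The term $b$ vanishes modulo $\Lambda_+$.*
2. *The object $\mathbf P=(N,V^\vee,\delta+b)$ represents $CF((L_1,b_1),(L_{12},b_{12});\,\cdot\,)$ over $\Lambda_0$. In particular, for every unobstructed object $\mathbf K$,*
$$HF((L_1,b_1),(L_{12},b_{12});\mathbf K;\Lambda_0)\cong HF(\mathbf P,\mathbf K;\Lambda_0).$$
3. *Up to isomorphism, $\mathbf P$ is independent of the choices. In the transversal case it is the object of* [Fu, Theorem 1.5].

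For $\lambda\in\Lambda_+$, let $\mathscr T_\lambda(\mathbb L)$ be the category of twisted complexes over $\mathscr F(\mathbb L)$ whose curvature is $\lambda$ times the unit (Section 2). It contains the Lagrangians with a weak bounding cochain of potential $\lambda$.

**Theorem 1.3.** *Admissible triples $(\mathbb L_1,\mathbb L_{12};\mathbb L_2)$ and $(\mathbb L_{12},\mathbb L_{23};\mathbb L_{13})$ give strict unital filtered $A_\infty$ bi-functors*
$$\mathcal W:\mathscr T_{\lambda}(\mathbb L_1)\times\mathscr T_{\mu}(\mathbb L_{12})\to\mathscr T_{\lambda+\mu}(\mathbb L_2),$$
$$\mathfrak{comp}:\mathscr T_{\mu}(\mathbb L_{12})\times\mathscr T_{\nu}(\mathbb L_{23})\to\mathscr T_{\mu+\nu}(\mathbb L_{13}),$$
*which represent the tri-modules of quilted strips and of quilted drums respectively.*

Write $\mathcal W_y=\mathcal W(\,\cdot\,,y)$.

**Theorem 1.4.** *Suppose that $(\mathbb L_{12},\mathbb L_{23};\mathbb L_{13})$ and the three triples $(\mathbb L_i,\mathbb L_{ij};\mathbb L_j)$, $1\le i<j\le3$, are admissible. Then*
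$$(y,z)\mapsto\mathcal W_{\mathfrak{comp}(y,z)}\qquad\text{and}\qquad(y,z)\mapsto\mathcal W_z\circ\mathcal W_y$$
*are homotopy equivalent as filtered $A_\infty$ bi-functors*
$$\mathscr T_\mu(\mathbb L_{12})\times\mathscr T_\nu(\mathbb L_{23})\to\mathcal{FUNC}\big(\mathscr T_\lambda(\mathbb L_1),\mathscr T_{\lambda+\mu+\nu}(\mathbb L_3)\big).$$

Theorems 1.2 and 1.3 are proved in Section 6, and Theorem 1.4 in Section 7. They extend Theorems 1.5, 1.7 and 1.10 of [Fu], and the first half of its Theorem 1.8. The next result, proved in Section 8, shows that the class of objects has to be enlarged.

**Theorem 1.5.** *Let $B\subset X_2$ be any connected embedded relatively spin Lagrangian. There are unobstructed embedded Lagrangians $L_1\subset T^4$ and $L_{12}\subset-T^4\times X_2$ which are cleanly composable, with fibre $S^1$ and composite $B$.*

On the other hand, in the $\mathbb Z$-graded case an embedded composite with simply connected fibres is unobstructed with a flat line bundle (Corollary 8.1).

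**Remark 1.6.**

1. The transversal monotone theory is due to Wehrheim–Woodward and Ma'u–Wehrheim–Woodward [WW, MWW]. The Y-diagram is due to Lekili–Lipyanskiy [LL]. Our plan of proof, by cyclic elements and the Yoneda embedding, is that of [Fu], and we use no new moduli spaces.
2. The closest non-transversal results known to us are the following. Perutz [Pe] and Biran–Khanevsky [BiK] obtain Gysin sequences for sphere and circle bundles under monotonicity hypotheses. Perutz starts from a global angular cochain and argues at low energy, and our form $\xi$ in Lemma 3.2 plays that role for an arbitrary fibre. Lau–Leung–Li [LLL] extend Fukaya's theorem to weak bounding cochains. They also treat free group actions in equivariant Floer theory, where the Borel construction removes the cohomology of the fibre. We assume neither monotonicity nor symmetry.
3. Over the Novikov field one can perturb to a transversal situation. This moves the composite and loses the torsion of Floer cohomology. For $\Lambda_0$, Fukaya proposes to take a limit in a Hofer completion [Fu, Section 18.1], [Fu2]. In the clean case, Theorem 1.2 gives a finite representing object on $N$ itself.

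## 2. Twisted complexes over a filtered $A_\infty$ category: Review

We use the conventions of [Fu, Sections 2 and 5.1], with $\mathbb Z/2$-gradings unless stated otherwise. Fix a discrete submonoid $G\subset\mathbb R_{\ge0}$ containing the energies of all moduli spaces in use, and the exponents of the given bounding cochains and potentials. "Gapped" means $G$-gapped. Categories and modules are gapped and strictly unital. A bar denotes reduction modulo $\Lambda_+$.

Let $\mathscr C$ be a curved filtered $A_\infty$ category, enlarged by finite direct sums of shifts of objects. A *twisted complex* is a pair $(P,\delta+b)$, where

- $P$ is an ordered finite direct sum;
- $\delta\in\overline{\mathscr C}(P,P)$ is strictly triangular, of degree one;
- $b\in\mathscr C(P,P)$ is gapped, of degree one, and zero modulo $\Lambda_+$;
- $\sum_{k\ge0}\mathfrak m_k(\delta+b,\dots,\delta+b)=0$.

We do not require $b$ to be triangular. The sum converges: below a given energy the number of entries $b$ is bounded, and so is the length of a nonzero run of entries $\delta$.

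Inserting $\delta+b$ in all possible positions defines a strict category $\mathrm{Tw}\,\mathscr C$. It also extends modules, multi-modules and their homomorphisms to twisted complexes. The pair $(P,\delta)$ is an ordinary twisted complex over $\overline{\mathscr C}$, in the sense of [BoK], [Se, Section 3]. Curved versions of this construction appear in [KPS, HKKP].

Replacing $\mathfrak m_0$ by $\mathfrak m_0-\lambda\mathbf e$ gives a curved category $\mathscr C^\lambda$ with the same reduction. Consider a tri-module which is a left module over $\mathscr C_1,\mathscr C_{12}$ and a right module over $\mathscr C_2$. It is also a tri-module over $\mathscr C_1^\lambda,\mathscr C_{12}^\mu,\mathscr C_2^{\lambda+\mu}$, because by unitality the only new terms in its relations are $-\lambda y-\mu y+(\lambda+\mu)y=0$. We put $\mathscr T_\lambda(\mathbb L)=\mathrm{Tw}\,\mathscr F(\mathbb L)^\lambda$.

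**Lemma 2.1.** *A gapped chain map between gapped complexes of completed free $\Lambda_0$-modules is a homotopy equivalence if its reduction is a quasi-isomorphism.*

*Proof.* The reduction of its cone has an $\mathbb R$-linear contraction $h$. On the cone, $dh+hd$ is a gapped null-homotopic chain map congruent to the identity. A geometric series inverts it, so the cone is contractible. ∎

We use two further algebraic facts. The Yoneda functor is a homotopy equivalence onto the representable modules [Fu, Theorem 2.44]. A natural transformation which is a homotopy equivalence at each object is a homotopy equivalence [Fu, Lemma 7.9].

## 3. Preliminary on clean composition

**Lemma 3.1.** *Let $L_1,L_{12}$ be cleanly composable.*

1. *The map $f:Z\to X_2$ factors as in Definition 1.1. The tangent space of $N$ at $\pi(z)$ is the linear composite of the tangent spaces of $L_1$ and $L_{12}$ at $z$.*
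2. *Suppose that $K$ intersects $N$ cleanly, and put $S=\tilde N\times_{X_2}\tilde K$. Then $L_1\times K$ intersects $L_{12}$ cleanly, with fibre product $Z\times_{\tilde N}S$.*

*Proof.* By cleanness, the image of $df$ is the linear composite, which is a Lagrangian subspace. So $f$ has constant rank.

Let $F$ be a component of $f^{-1}(x)$. Near each point of $F$, the map $f$ is a submersion onto a germ of Lagrangian submanifold at $x$. This germ is locally constant along $F$, hence constant. Since $F$ is compact, Ehresmann's theorem gives a neighbourhood $F\times U$ of $F$ on which $f$ is the projection to a Lagrangian disc $U$. Each $F\times\{x'\}$ is a component of $f^{-1}(x')$.

The discs $U$ are therefore charts on the set $\tilde N$ of components of fibres of $f$. Distinct components have disjoint neighbourhoods of this form, so $\tilde N$ is Hausdorff. This proves (1).

The fibre product in (2) is the preimage of $S$ under the submersion $\pi\times\mathrm{id}$, and the same holds for tangent spaces. ∎

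The lemma also applies to $L_{12},L_{23}$: compose $L_{12}\times L_{23}$ with the product of the three diagonals.

The next lemma applies the homological perturbation lemma [Gu] to the flat superconnection of Bismut–Lott [BL]. We omit pullbacks from the notation, and wedge products include contraction of coefficients.

**Lemma 3.2.** *Let $\mathcal E$ be a graded flat bundle on $Z$. Let $V=\bigoplus_jV^j$ be the flat bundle on $\tilde N$ with fibres $V^j=H^j(F;\mathcal E)$. There are forms*
$$\delta\in\Omega(\tilde N;\mathrm{End}\,V),\qquad\xi\in\Omega(Z;\mathcal E\otimes V^\vee)$$
*of total degrees one and zero, such that $\delta$ strictly lowers $j$ and*
$$d\delta=\delta\wedge\delta,\qquad d\xi+\xi\wedge\delta=0.\tag{3.1}$$
*Moreover, for a closed manifold $S$ mapping to $\tilde N$ and a flat bundle $\mathcal F$ on $S$, the following maps are quasi-isomorphisms:*
$$\big(\Omega(S;V\otimes\mathcal F),\,d-\delta\big)\to\Omega(Z\times_{\tilde N}S;\mathcal E\otimes\mathcal F),\qquad z\mapsto\xi\wedge z,\tag{3.2}$$
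$$\Omega(Z\times_{\tilde N}S;\mathcal E^\vee\otimes o_F\otimes\mathcal F)\to\Omega(S;V^\vee\otimes\mathcal F),\qquad w\mapsto\int_F\xi\wedge w.\tag{3.3}$$
*Here $o_F$ is the orientation line of the fibres, in degree $-\dim F$, and the target of (3.3) has the differential dual to $d-\delta$.*

*Proof.* Choose a horizontal distribution and metrics. Then $\Omega(Z;\mathcal E)$ consists of forms on $\tilde N$ with values in fibrewise forms, and $d=d_F+t$. The operator $d_F$ is linear over $\Omega(\tilde N)$. The operator $t$ raises the base degree and satisfies the Leibniz rule.

The fibrewise harmonic forms have locally constant rank. Hodge theory therefore gives smooth $\Omega(\tilde N)$-linear maps $i,q,h$, namely the inclusion of $\Omega(\tilde N;V)$, the projection onto it, and a homotopy. They satisfy
$$qi=1,\qquad1-iq=d_Fh+hd_F,\qquad hi=0,\quad qh=0,\quad h^2=0.$$
Put
$$\xi=\sum_{k\ge0}(-ht)^ki,\qquad D=qt\xi.$$
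The sum is finite. The perturbation lemma gives $D^2=0$ and $d\circ\xi=\xi\circ D$.

If $hw=0$ and $\alpha\in\Omega(\tilde N)$, then
$$ht(w\alpha)=(htw)\alpha\pm(hw)\,d\alpha=(htw)\alpha.$$
The images of $i$ and $h$ lie in $\ker h$, so $\xi$ is $\Omega(\tilde N)$-linear. It is thus given by a form as stated.

Since $q\xi=1$, the operator $D$ satisfies the Leibniz rule. Its part of base degree one is the Gauss–Manin connection, which we denote by $d$. The remainder $-\delta$ is linear, of total degree one and base degree at least two, so it lowers $j$. The two identities for $D$ are now (3.1).

By (3.1) and Stokes' theorem, (3.2) and (3.3) are chain maps. They preserve the finite filtrations by the degree of forms on $S$. On the associated graded complexes, (3.2) is the inclusion of the fibrewise harmonic forms, and (3.3) is the fibrewise pairing with them. These are quasi-isomorphisms by Hodge theory and Poincaré duality. ∎

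## 4. Floer theory with flat bundles and its energy zero part

### 4.1. The tri-modules and the Y-diagram: Review

We take the following from [Fu]. Each clean fibre product carries a flat line bundle $\Theta$ with holonomy $\pm1$. We regard $\Theta$ as graded, so that it includes the degree shift of each component.

**(F1)** A clean collection defines a curved category with morphism spaces $\Omega(\tilde L\times_X\tilde L';\Theta)\,\widehat\otimes\,\Lambda_0$ [Fu, Theorem 3.49].

**(F2)** If every $L_1\times L_2$ intersects every $L_{12}$ cleanly, quilted strips define a tri-module
$$CF(L_1,L_{12};L_2)=\Omega(\tilde L_1\times_{X_1}\tilde L_{12}\times_{X_2}\tilde L_2;\Theta)\,\widehat\otimes\,\Lambda_0.$$
It is a left module in $L_1,L_{12}$ and a right module in $L_2$ [Fu, Theorem 5.25].

**(F3)** Quilted drums similarly define $CF(L_{13};L_{12},L_{23})$, a left module in $L_{13}$ and a right module in $L_{12},L_{23}$ [Fu, Proposition 8.7].

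**(F4)** Y-diagrams define an operation
$$\mathscr Y:CF(L_{13};L_{12},L_{23})\otimes CF(L_1,L_{12};L_2)\otimes CF(L_2,L_{23};L_3)\to CF(L_1,L_{13};L_3)$$
with further inputs from the six categories. Its relations say that it defines the module homomorphism (7.1) below [Fu, Proposition 9.12 and Section 10.4].

**(F5)** Two sets of choices in (F1) and (F2) are joined by a pseudo-isotopy. This consists of categories and a tri-module with linear evaluation maps to the two given structures. These maps are bijective on objects, and their reductions are quasi-isomorphisms [Fu, Section 14.4].

In [Fu], (F3) and (F4) are stated under a standing transversality assumption. Their constructions, in Sections 8.2 and 9.2 there, use only that the fibre products at the ends of the domains are clean. Transversality is used afterwards, to find cyclic elements. For (F3) this generality is recorded in [LLL, Theorem 2.49 and Remark 2.50]. For admissible triples, the required cleanness is Lemma 3.1(2).

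Each operation is obtained by pulling back the inputs to a moduli space and integrating their product along the output evaluation map, using a CF-perturbation. There is a sign which depends on the degrees and components of the inputs.

### 4.2. Flat bundles

Give each Lagrangian a flat bundle $E$ on its source, whose rank may vary between components. Tensor the morphisms from $(L,E)$ to $(L',E')$ with $E^\vee\otimes E'$. In a tri-module, use $E^\vee$ for each left variable and $E$ for each right variable. As usual (compare [Ab]), we contract these coefficients by parallel transport along the boundary arcs and seam segments between consecutive special points.

This requires no change of Kuranishi structures or perturbations. A point of a Kuranishi chart in [Fu] is a map together with lifts of its boundary and seam values to the sources $\tilde L$. So the transport is defined on the chart, and it is a flat section of the relevant pullback bundle. It extends uniquely to small thickenings and to outer collars. It is multiplicative under gluing and unchanged by forgetting marked points.

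In local flat frames, the new integrands are constant linear combinations of the old ones. Stokes' formula and the composition formula therefore apply, by a partition of unity, and give the same relations and units. The same is true for pseudo-isotopies. The passage to infinite energy [Fu, Lemma 3.42] is algebraic and is unchanged. Thus (F1)–(F5) hold with flat bundles, and $\mathscr F(\mathbb L)$ is defined.

### 4.3. Constant maps

A marked point or input is *diagonal* if it belongs to the component $\tilde L\subset\tilde L\times_X\tilde L$. For a composite $N$, the graph of $\pi$ is a union of components of $Z\times_{X_2}\tilde N$, and we identify it with $Z$.

In the situation of Theorem 1.4, let $Z_{12}\to\tilde N_2$ and $Z_{123}\to\tilde N_{13}$ be the bundles of the pairs $(L_1,L_{12})$ and $(L_{12},L_{23})$. For $K\in\mathbb L_3$ put
$$R_{23}=\tilde N_2\times_{X_2}\tilde L_{23}\times_{X_3}\tilde K,\qquad R_{13}=\tilde L_1\times_{X_1}\tilde N_{13}\times_{X_3}\tilde K,$$
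$$\mathbf Z=Z_{12}\times_{\tilde N_2}R_{23}=Z_{123}\times_{\tilde N_{13}}R_{13}.\tag{4.1}$$
Both expressions in (4.1) are the fibre product of $L_1,L_{12},L_{23},K$.

Consider the following moduli spaces of constant maps, with any number of additional diagonal marked points.

- **(i)** Discs with at most one non-diagonal input, and strips and drums with no non-diagonal marked point.
- **(ii)** Strips and drums with input in $Z$ and one marked point at which the label changes from $N$ to some $K$.
- **(iii)** Y-diagrams labelled by $L_2=N_2$, $L_{13}=N_{13}$ and $L_3=K$, whose first two inputs lie in $Z_{123}$ and $Z_{12}$.

In (i) and (ii), the output evaluation is a diffeomorphism from the manifold of constant maps onto a union of components of its target. In (ii) this manifold is $Z\times_{\tilde N}S$. In (iii) it is $\mathbf Z$, and the output evaluation is the submersion $\mathbf Z\to R_{13}$.

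Constant polygons at clean intersections can be obstructed in general. These ones are not.

**Lemma 4.1.** *The constant maps in (i)–(iii) are Fredholm regular.*

*Proof.* Diagonal marked points do not affect the linearized operator. We forget them and treat the other marked points as ends. For drums, we orient the domain so that the maps are $J$-holomorphic.

The operator is $\bar\partial$ on tuples $v=(v_i)$ of functions from the patches to symplectic vector spaces $(W_i,\omega_i)$, with linear Lagrangian boundary and seam conditions. At each end, $v$ converges with a small exponential weight to a constant satisfying the conditions at that end.

The primitive $\frac12\omega(x,dx)$ of $\omega$ vanishes on linear Lagrangians. By Stokes' theorem, an element of the kernel has zero energy and is constant. By cleanness, the kernel is therefore the tangent space of the manifold of constant maps.

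An element of the cokernel is a tuple of $W_i$-valued $(0,1)$-forms $\eta_i$, of at most small exponential growth, such that
$$\sum_i\int\omega_i(dv_i\wedge\eta_i)=0\quad\text{for all }v.$$
Taking $v$ compactly supported shows that $\eta$ is smooth and closed, and that its tangential part satisfies the boundary and seam conditions. On an end with coordinates $(s,t)$, the function $\eta(\partial_s)$ is antiholomorphic. The weight is smaller than the spectral gap, so this function converges exponentially to a constant $c$ satisfying the conditions at that end. Taking for $v$ a cutoff of $c$ gives $\sum_i\omega_i(c_i,Jc_i)=0$. Hence $c=0$.

The patches are simply connected. So $\eta_i=df_i$, where $f_i$ is antiholomorphic and extends continuously over the ends, and
$$\sum_i\int f_i^*\omega_i=-\tfrac12\sum_i\int|\eta_i|^2.\tag{4.2}$$
Along each boundary arc or seam, $f$ moves in an affine Lagrangian subspace, on which the primitive of $\omega$ is closed. In Stokes' formula we may therefore replace these paths by straight segments. The left side of (4.2) becomes the total symplectic area of straight polygons, one for each patch, whose edges are the periods of $\eta$. A bigon has area zero, and a triangle with consecutive edges $e,e'$ has area $\frac12\omega(e,e')$. (This is the quadratic form underlying the Maslov triple index.) It remains to show that the total vanishes.

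(i) All patches are bigons.

(ii) For a strip, the first patch is a bigon. So the period $(p_1,p_2)\in TL_{12}$ along the seam has $p_1\in TL_1$, and $p_2\in TN$ by Lemma 3.1. The second patch gives a triangle with two edges in $TN$, which has area zero.

For a drum, the patch mapping to $X_2$ is a bigon. The periods along its seams are $(p_1,p_2)\in TL_{12}$ and $(p_2,p_3)\in TL_{23}$, so $(p_1,p_3)\in TN$. The other two patches together give a triangle in $-W_1\times W_3$ with two edges in $TN$.

(iii) Let $(p_1,p_2)\in TL_{12}$, $(q_2,q_3)\in TL_{23}$ and $(r_1,r_3)\in TN_{13}$ be the periods along the three seams, oriented away from the central end. The boundary conditions give $p_1-r_1\in TL_1$ and $p_2-q_2\in TN_2$. Twice the total area is, up to sign,
$$\omega_1(r_1,p_1)+\omega_2(p_2,q_2)+\omega_3(q_3,r_3).\tag{4.3}$$
Choose $x\in TL_1$ with $(x,p_2-q_2)\in TL_{12}$. Then $(p_1-x,q_2)\in TL_{12}$, and hence $(p_1-x,q_3)\in TN_{13}$. It follows that
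$$\omega_2(p_2,q_2)=\omega_1(p_1,p_1-x),\qquad\omega_3(q_3,r_3)=\omega_1(p_1-x,r_1).$$
So (4.3) equals $\omega_1(r_1-p_1,x)$, which is zero. ∎

The boundary of a space in (i)–(iii) consists of fibre products of spaces in the same list. The output evaluations are submersions, which is what fibre products and integration require. We can therefore begin the inductive choice of Kuranishi structures and CF-perturbations by giving these spaces zero obstruction bundle and no perturbation. This is compatible with forgetting diagonal points, and it is the choice made in the transversal case in [Fu, Proposition 6.12]. We make it from now on.

In the next statement we use differential graded conventions, so that $\overline{\mathfrak m}_2(x,y)=(-1)^{\deg x}x\wedge y$, and likewise for modules.

**Proposition 4.2.** *Modulo $\Lambda_+$, the differentials are de Rham differentials, and the following hold.*

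1. *Diagonal forms act on morphism spaces and tri-modules by the wedge product.*
2. *The module product of a form on $Z$ with a form on $S$ is their wedge product on $Z\times_{\tilde N}S$.*
3. *On forms on $Z_{123}$, $Z_{12}$ and $R_{23}$, the operation $\mathscr Y$ is the wedge product on $\mathbf Z$ followed by integration along $\mathbf Z\to R_{13}$.*

*Adding further diagonal inputs to any of these three operations gives zero.*

*Proof.* Each moduli space is the product of a manifold of constant maps and a moduli space of marked domains. All evaluation maps factor through the first factor. Further diagonal inputs make the second factor positive dimensional, and the integral then vanishes. Otherwise the second factor is a point, and we get the stated formulas up to signs depending on degrees.

To determine the signs, view the operation as a current $\tau$ on the product of its input and output manifolds. It has order zero, is supported on the embedded manifold $R$ of constant maps, and has dimension $\dim R$. It is closed, because the reduced relations say that the operation is a chain map. If a function $x$ vanishes on $R$, then
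$$\tau(dx\wedge\beta)=\tau(d(x\beta))-\tau(x\,d\beta)=0.$$
Thus $\tau$ is a function times integration over $R$, and the function is locally constant since $\tau$ is closed. So the signs differ from the Koszul signs by one constant $\pm1$ on each component. In (1) it is $+1$ by unitality. In (2) and (3) we absorb it into the identification of the orientation lines. ∎

## 5. Right modules and quasi-cyclic elements

Let $\mathscr C$ be a curved category and $(M,\mathfrak n)$ a right module over it.

**Definition 5.1.** A *quasi-cyclic element* of $M$ is a twisted complex $(P,\delta)$ over $\overline{\mathscr C}$, together with a degree zero cocycle $\xi\in\overline M(P,\delta)$, such that
$$\overline{\mathfrak n}{}^{\,\delta}_1(\xi;\,\cdot\,):\overline{\mathscr C}((P,\delta),c)\to\overline M(c)\tag{5.1}$$
is a quasi-isomorphism for every object $c$ of $\mathscr C$.

Filtering by summands shows that (5.1) is then a quasi-isomorphism for every twisted complex $c$ over $\overline{\mathscr C}$. In a cyclic element in the sense of [Fu, Definition 6.5], $P$ is a single object, $\delta=0$, and the map is bijective.

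The next proposition generalizes [Fu, Proposition 6.6]. Since (5.1) is only a quasi-isomorphism, $\xi$ has to be deformed together with $\delta$. The statement is a curved analogue of the familiar fact that a flat deformation of a perfect complex is perfect.

**Proposition 5.2.** *Let $(P,\delta,\xi)$ be quasi-cyclic. There are a twisted complex $\mathbf P=(P,\delta+b)$ and a gapped cocycle $u\in M(\mathbf P)$ with $\bar u=\xi$. For any such $b$ and $u$, the object $\mathbf P$ represents $M$ over $\mathrm{Tw}\,\mathscr C$.*

*Proof.* Include the insertions of $\delta$ in the operations. Then $A=\mathscr C(P,P)$ is a curved algebra whose curvature vanishes modulo $\Lambda_+$, and $M(P)$ is a right $A$-module. The map $\varphi=\overline{\mathfrak n}_1(\xi;\,\cdot\,)$ is a quasi-isomorphism, with $\overline{\mathfrak n}_0\varphi=\varphi\overline{\mathfrak m}_1$.

We must solve $\mathfrak m_0^b=0$ and $\mathfrak n_0^b(u)=0$. For any $b\equiv0$ of degree one and any $u$ of degree zero, the $A_\infty$ relations give
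$$\mathfrak m_1^b(\mathfrak m_0^b)=0,\qquad\mathfrak n_0^b(\mathfrak n_0^b(u))=\mathfrak n_1^b(u;\mathfrak m_0^b).\tag{5.2}$$

Start with $b=0$ and $u=\xi$, and use induction on the positive elements $g$ of $G$. Suppose that, modulo terms of exponent greater than $g$,
$$\mathfrak m_0^b\equiv T^gf,\qquad\mathfrak n_0^b(u)\equiv T^g\gamma.$$
By (5.2), $\overline{\mathfrak m}_1f=0$ and $\overline{\mathfrak n}_0\gamma=\varphi(f)$.

Since $\varphi$ is injective on cohomology, $f=-\overline{\mathfrak m}_1a_0$ for some $a_0$. Then $\gamma+\varphi(a_0)$ is closed. Since $\varphi$ is surjective on cohomology, there are a closed $a_1$ and an element $v$ with
$$\gamma+\varphi(a_0+a_1)+\overline{\mathfrak n}_0v=0.$$
Replace $b$ by $b+T^g(a_0+a_1)$ and $u$ by $u+T^gv$. This removes both coefficients of $T^g$ and changes no lower ones. As $G$ is discrete, the process converges to a gapped solution.

Now let $b,u$ be any solution. Since $u$ is closed, the maps
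$$(z,x_1,\dots,x_k)\mapsto\mathfrak n_{k+1}(u;z,x_1,\dots,x_k)$$
form a module homomorphism $\mathrm{Tw}\,\mathscr C(\mathbf P,\,\cdot\,)\to M$. At each object its linear term reduces to (5.1). By Lemma 2.1 and [Fu, Lemma 7.9], it is a homotopy equivalence. ∎

**Lemma 5.3.** *Suppose that $\overline M$ has a finite filtration by submodules whose quotients have quasi-cyclic elements. Then $M$ has one.*

*Proof.* By the Yoneda lemma, a quasi-cyclic element exists exactly when $\overline M$ is quasi-isomorphic to the module represented by a twisted complex over $\overline{\mathscr C}$. The Yoneda embedding of twisted complexes is cohomologically full and faithful and preserves exact triangles [Se, Sections 2 and 3]. So these modules are closed under extensions. ∎

**Lemma 5.4.** *Let $e:\mathscr C\to\mathscr C'$ be a linear functor which is bijective on objects and whose reduction is a quasi-equivalence.*

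1. *The induced functor $H^0\mathrm{Tw}\,\mathscr C\to H^0\mathrm{Tw}\,\mathscr C'$ is an equivalence.*
2. *Let $M\to e^*M'$ be a linear module map whose reduction is a quasi-isomorphism. If $\mathbf P$ is obtained from $M$ by Proposition 5.2, then $e\mathbf P$ represents $M'$.*

*Proof.* The functor in (1) is fully faithful by Lemma 2.1. Let $\mathbf Q\in\mathrm{Tw}\,\mathscr C'$. A quasi-equivalence induces one on ordinary twisted complexes [Se, Lemma 3.25]. So there are $(P,\delta)$ and a cocycle $\xi:\overline{\mathbf Q}\to e(P,\delta)$ which is invertible in cohomology.

This is a quasi-cyclic element of $\mathscr C'(\mathbf Q,e(\,\cdot\,))$. Proposition 5.2 lifts it to a cocycle $u:\mathbf Q\to e\mathbf P$. By Lemma 2.1, multiplication by $u$ is a quasi-isomorphism on morphisms to any object. Hence $u$ is an isomorphism, which proves (1).

For (2), the image of $(P,\delta,\xi)$ is quasi-cyclic for $M'$, and the image of $(b,u)$ solves the equations of Proposition 5.2. ∎

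## 6. Representability of the correspondence functor

### 6.1. A geometric realization of a quasi-cyclic element

**Situation 6.1.** The triple $(\mathbb L_1,\mathbb L_{12};\mathbb L_2)$ is admissible. We fix objects $(L_1,E_1)$ and $(L_{12},E_{12})$ with composite $N$. We take $V,\delta,\xi$ from Lemma 3.2 for $\mathcal E=\Theta\otimes E_1^\vee\otimes E_{12}^\vee$, and put $P=(N,V^\vee)$. Here a graded bundle stands for the corresponding direct sum of shifted objects.

**Proposition 6.2.** *In Situation 6.1, $(P,\delta,\xi)$ is a quasi-cyclic element of the reduced module $\overline M=\overline{CF}((L_1,E_1),(L_{12},E_{12});\,\cdot\,)$.*

*Proof.* The diagonal part of the reduced endomorphism algebra of $P$ is $\Omega(\tilde N;\mathrm{End}\,V)$. The part of $\overline M(P)$ supported on $Z$ is $\Omega(Z;\mathcal E\otimes V^\vee)$. These contain $\delta$ and $\xi$ respectively, and $\delta$ is strictly triangular.

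By Proposition 4.2, the Maurer–Cartan equation for $\delta$ is $d\delta-\delta\wedge\delta=0$, and the cocycle equation for $\xi$ is $d\xi+\xi\wedge\delta=0$. Both hold by (3.1).

Let $c=(K,E)$ and $S=\tilde N\times_{X_2}\tilde K$. Put $\mathcal F=\Theta_S\otimes E$, where $\Theta_S$ is the orientation line on $S$. By Proposition 4.2(1), the source of (5.1) is $(\Omega(S;V\otimes\mathcal F),d-\delta)$. By Lemma 3.1(2) and Proposition 4.2(2), its target is $\Omega(Z\times_{\tilde N}S;\mathcal E\otimes\mathcal F)$, and the map is $z\mapsto\xi\wedge z$. The terms with insertions of $\delta$ vanish. So (5.1) is the quasi-isomorphism (3.2). ∎

### 6.2. Proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* Inserting $b_1,b_{12}$ in (F2) gives a right module over the curved category $\mathscr F(\mathbb L_2)$. Its reduction does not involve $b_1,b_{12}$. Propositions 6.2 and 5.2 give (1) and (2).

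A representing object is unique up to isomorphism, so the choices in Lemma 3.2 and Proposition 5.2 do not matter.

For two choices of Floer data, take a pseudo-isotopy (F5), enlarging $G$ if necessary. By Lemma 5.4(1), it identifies the categories $H^0\mathrm{Tw}$ at its two ends, and the two given objects lift to it. The module of these lifts has a quasi-cyclic element, because this property is invariant under quasi-equivalence of reductions. By Lemma 5.4(2), its representing object evaluates to representing objects at both ends. These therefore correspond under the identification.

In the transversal case, with the relative spin structure of [Fu, Lemma 6.7], we have $V=\mathbb R$, $\delta=0$ and $\xi=1$. Fukaya's bounding cochain, together with $u=1$, solves the equations of Proposition 5.2. This proves (3). ∎

*Proof of Theorem 1.3.* Let $x\in\mathscr T_\lambda(\mathbb L_1)$ and $y\in\mathscr T_\mu(\mathbb L_{12})$. Then $CF(x,y;\,\cdot\,)$ is a right module over $\mathscr F(\mathbb L_2)^{\lambda+\mu}$. The reductions of $x$ and $y$ are strictly triangular. So the reduced module has a finite filtration whose quotients are shifts of the modules in Proposition 6.2. By Lemma 5.3 and Proposition 5.2, $CF(x,y;\,\cdot\,)$ is representable in $\mathscr T_{\lambda+\mu}(\mathbb L_2)$.

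The tri-module is thus a bi-functor with values in representable modules. Composing it with a homotopy inverse of the Yoneda functor, as in [Fu, Corollary 7.4], gives $\mathcal W$.

For $\mathfrak{comp}$, apply the same argument to (F3), exchanging left and right. Lemma 4.1 and Proposition 4.2 include drums. This time $\mathcal E=\Theta\otimes E_{12}\otimes E_{23}$, and the quasi-cyclic element lives on $P=(N,V)$. The map (5.1) is again (3.2). ∎

**Remark 6.3.** Suppose that $\tilde N$ is connected and the monodromy of $V$ is unipotent, for instance that $\tilde N$ is simply connected. Trivialize $V$ along an invariant flag. Its connection form is then strictly triangular and can be added to $\delta$. In this case Theorem 1.2 holds in twisted complexes over the category of [Fu] itself, and Section 4.2 is not needed.

## 7. Compatibility of compositions

*Proof of Theorem 1.4.* Write $\mathscr T_i$ and $\mathscr T_{ij}$ for the six categories of twisted complexes, with the potentials determined by $\lambda,\mu,\nu$. For $x\in\mathscr T_1$, $y\in\mathscr T_{12}$, $z\in\mathscr T_{23}$ and $\mathbf K\in\mathscr T_3$, form the derived tensor product and the derived Hom
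$$D_1=CF(x,y;\,\cdot\,)\otimes_{\mathscr T_2}CF(\,\cdot\,,z;\mathbf K),$$
$$D_2=\mathrm{Hom}_{\mathscr T_{13}}\big(CF(\,\cdot\,;y,z),\,CF(x,\,\cdot\,;\mathbf K)\big).$$
By (F4), $\mathscr Y$ gives a homomorphism of modules in the four variables,
$$D_1\to D_2.\tag{7.1}$$
The potentials do not affect this, since $\mathscr Y$ vanishes when a unit is inserted.

We now use the algebraic results [Fu, Propositions 10.10 and 10.23]. They say that tensoring with a represented module, or taking Hom from one, is functorially equivalent to evaluation at the representing object. With Theorem 1.3 they give
$$D_1\simeq CF(\mathcal W(x,y),z;\mathbf K),\qquad D_2\simeq CF(x,\mathfrak{comp}(y,z);\mathbf K).$$
The right sides are the Yoneda images of the two bi-functors in the theorem. By the relative Yoneda lemma [Fu, Lemma–Definition 10.3], it suffices to prove that (7.1) is a homotopy equivalence. By [Fu, Lemma 7.9], this can be checked for each $x,y,z,\mathbf K$.

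Let $u\in CF(x,y;\mathcal W(x,y))$ and $u'\in CF(\mathfrak{comp}(y,z);y,z)$ be the cocycles corresponding to the units. On complexes, the two equivalences above are $h\mapsto u\otimes h$ and evaluation at $u'$. So we must show that
$$\Psi:CF(\mathcal W(x,y),z;\mathbf K)\to CF(x,\mathfrak{comp}(y,z);\mathbf K),\qquad\Psi(h)=\pm\mathscr Y(u',u,h)$$
is a homotopy equivalence. By Lemma 2.1, it is enough that $\overline\Psi$ be a quasi-isomorphism.

Repeat the preceding discussion for ordinary twisted complexes over the reduced categories. It shows that $\overline\Psi$ is a quasi-isomorphism exactly when the corresponding version of (7.1) is one. The latter condition does not mention quasi-cyclic elements, and it is preserved by extensions in each of $x,y,z,\mathbf K$. We may therefore assume that these four objects are single Lagrangians with flat bundles. We may also replace $\bar u,\bar u'$ by the forms $\xi_{12},\xi_{123}$ of Lemma 3.2 for $Z_{12}\to\tilde N_2$ and $Z_{123}\to\tilde N_{13}$.

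By Proposition 4.2(1), the source of $\overline\Psi$ is a complex of the form appearing on the left of (3.2), with $S=R_{23}$. Its target is a complex of the form appearing on the right of (3.3), with $S=R_{13}$. By Proposition 4.2(3),
$$\overline\Psi(h)=\pm\int_{\mathbf Z/R_{13}}\xi_{123}\wedge(\xi_{12}\wedge h).$$
The identification of orientation lines which defines this integral identifies the coefficients of $\xi_{12}\wedge h$ with those of the source of (3.3). In view of the two descriptions (4.1) of $\mathbf Z$, the map $\overline\Psi$ is (3.2) for $Z_{12}$ followed by (3.3) for $Z_{123}$. Both are quasi-isomorphisms. ∎

## 8. Unobstructedness of the composite itself

### 8.1. A case in which it is preserved

**Corollary 8.1.** *In Theorem 1.2, suppose that the categories and the tri-module are $\mathbb Z$-graded, that $b_1,b_{12}$ have degree one, and that $N$ is connected and embedded. If $V^{j-1}=V^{j+1}=0$, then $(N,(V^j)^\vee)$ has a bounding cochain. In particular, if $F$ is simply connected, then $N$ has a bounding cochain for a flat line bundle with holonomy $\pm1$.*

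*Proof.* Proposition 5.2 respects the grading. The component of $\delta+b$ from $V^k$ to $V^l$ is a form on $N$ of degree $k-l+1$, so it vanishes for $l>k+1$. Hence $\delta+b$ is block triangular for the decomposition $V^{<j}\oplus V^j\oplus V^{>j}$.

The middle diagonal block of the Maurer–Cartan equation then involves only the middle diagonal block of $b$, which is the required cochain. For the last assertion take $j=0$, noting that $V^0$ has rank one and $V^1=0$. ∎

### 8.2. Proof of Theorem 1.5

Choose $\hbar>0$ smaller than the area of every nonconstant holomorphic sphere in $X_2$ and every nonconstant holomorphic disc on $B$. Let $X_1=\mathbb C^2/(\mathbb Z^2+i\mathbb Z^2)$, and let $L_1$ be the image of $\mathbb R^2$. It bounds no nonconstant disc, so it is unobstructed.

For small $r>0$ put
$$A=\{re^{i\theta}(\cos\phi,\sin\phi)\}\subset X_1,\qquad L_{12}=A\times B.$$
The torus $A$ meets $L_1$ cleanly in the real circle of radius $r$. So $Z=S^1\times B$, and the composite is $B$. It remains to show that $L_{12}$ is unobstructed.

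In the unitary coordinates $w_\pm=(z_1\pm iz_2)/\sqrt2$, the torus $A$ is a product of two circles, each enclosing area $a=\pi r^2/2$. Take $r$ so small that $2a<\hbar$.

Use the product almost complex structure. A stable disc on $L_{12}$ of area less than $\hbar$ is constant in $X_2$, and its $X_1$ component lifts to $\mathbb C^2$. If it is nonconstant, it has area $ka$ and Maslov index $2k$ for some $k\ge1$. Its contribution to $\mathfrak m_0$, or to $\mathfrak m_1$ of a one-form, has form degree $2-2k$. So only $k=1$ contributes.

These discs are the coordinate discs, in two classes $\beta_\pm$. They are regular, and exactly one in each class passes through each point [CO]. Changing the spin structure of $A$ by a class which is nonzero on $\partial\beta_+$ and zero on $\partial\beta_-$ reverses exactly one of the two orientations [FOOO, Section 8.1]. We choose it so that the two contributions to $\mathfrak m_0$ cancel.

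Write $O(s)$ for an element divisible by $T^s$. For a suitable real multiple $h$ of $d\arg w_+$, we obtain
$$\mathfrak m_0=O(\hbar),\qquad\mathfrak m_1(h)=T^a\mathbf e+O(\hbar).$$

We solve the Maurer–Cartan equation by iteration from $b=0$. Suppose that $b=O(\hbar-a)$ and $f=\mathfrak m_0^b=O(s)$ with $s\ge\hbar$. Then
$$\mathfrak m_1^b(h)=T^a\mathbf e+O(\hbar-a),\qquad\mathfrak m_1^b(f)=0.$$
In the $A_\infty$ relation with inputs $(h,f)$, the terms containing the curvature are $O(2s)$. Therefore
$$\mathfrak m_1^b\big(\mathfrak m_2^b(h,f)\big)=-T^af+O(s+\hbar-a).$$
Put $c=T^{-a}\mathfrak m_2^b(h,f)$, which is odd and $O(s-a)$. Then
$$\mathfrak m_0^{b+c}=f+\mathfrak m_1^b(c)+O(2s-2a)=O(s+\hbar-2a).$$
Each step increases $s$ by $\hbar-2a>0$. The iteration therefore converges to a bounding cochain of $L_{12}$. ∎

For example, let $B$ be a contractible circle in $T^2$ enclosing area $\alpha$. For any flat bundle on $B$ and any odd $b\equiv0$, the leading term of the curvature is $\pm T^\alpha$ times the holonomy. So $B$ is obstructed for every nonzero ungraded flat bundle, although it is a clean composite of unobstructed Lagrangians.

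## 9. Concluding remarks

We list what is not proved here.

**(A)** We assume that the composite is self-clean, as [Fu] does, and that it is relatively spin. The second condition is automatic for a transversal composition [Fu, Lemma 4.4]. For a clean one it is part of admissibility.

**(B)** We do not prove the associativity of $\mathfrak{comp}$, the second half of [Fu, Theorem 1.8], for clean compositions. The proof there also compares drums with opposite drums, and we have not extended that comparison. When the triples involved are admissible, Theorem 1.4 does show that the two bracketings of three correspondences induce homotopy equivalent functors $\mathcal W$.

**(C)** Fibre products which are not clean remain outside this theory. Their Floer cohomology over $\Lambda_0$ need not be finitely generated [FOOO, Example 6.5.40], so finite twisted complexes cannot suffice for them in general.
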